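\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\bP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}

\title{Local Regularization of Random Tensors with Gaussian Constants\\ via Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rebrova and Vershynin showed that the norm of an $n\times n$ matrix with i.i.d.\ entries can be
brought down to $O(\sqrt n)$ by zeroing out a small submatrix exactly when the entries have zero mean
and finite variance. We solve the corresponding problem for the injective norm of tensors of every
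order $r\ge 3$. Zeroing out an arbitrarily small proportional subtensor suffices if and only if the
entries $\xi$ have zero mean and $t^{2r-2}\,\bP(|\xi|>t)$ is bounded. We also find the optimal
dependence of the norm on the size of the subtensor. A subtensor of side $o(n)$ suffices if and only
if, in addition, this quantity tends to zero. In that case the repaired tensor has the same norm as a
Gaussian tensor, up to a factor $1+o(1)$. More generally, for any tail exponent $p>2$ we determine,
up to a constant factor, the smallest norm that can be guaranteed by changing a given number of entries.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Let $T$ be an $n\times\dots\times n$ array of order $r$ whose entries are independent copies of a real
random variable $\xi$. Its \emph{injective norm} is
\[
\|T\|=\max_{\|x_1\|,\dots,\|x_r\|\le1}\langle T,x_1\otimes\dots\otimes x_r\rangle .
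\]
This quantity measures the noise level in low-rank tensor estimation, and it is the ground state
energy of a multipartite spherical spin glass. For Gaussian entries it has order $\sqrt n$. Heavy tails
destroy this bound: the norm is at least the largest of the $n^r$ entries, so one needs roughly $2r$
finite moments. For matrices, this is the classical fourth moment condition~\cite{YBK88,BSY88}.

When the norm is too large, it is natural to ask whether a small part of the array is to blame.

\begin{definition}[Local Modification]
A \emph{box} is a set $I=I_1\times\dots\times I_r\subseteq[n]^r$, and its \emph{side} is
$\max_j|I_j|$. We write $T|_I$ for the tensor that agrees with $T$ on $I$ and vanishes elsewhere.
\emph{Zeroing out} the box $I$ replaces $T$ by $T-T|_I$.
\end{definition}

For $r=2$, Rebrova and Vershynin~\cite{RV18} gave a complete answer. If $\xi$ has mean zero and variance
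one, then zeroing out a box of side $\eps n$ gives, with high probability,
\begin{equation}\label{eq:matrix}
\|T-T|_I\|=O\big(\log(1/\eps)\sqrt{n/\eps}\big).
\end{equation}
If the mean is nonzero or the variance is infinite, no local change helps. Jain, Sah and
Sawhney~\cite{JSS22} removed the logarithm from~\eqref{eq:matrix} and found the box efficiently.

These proofs rely on the Grothendieck--Pietsch factorization, which is a tool for bilinear forms.
Flattening a tensor to a matrix does not help, since a flattening has norm at least of order
$n^{r/4}$. We are thus led to the following question:
\begin{center}
\emph{For which distributions does a local change give a tensor of order $r\ge3$ a norm of order
$\sqrt n$,\\ and when does it give the norm of a Gaussian tensor?}
\end{center}
We are not aware of a previous answer for any $r\geq 3$. In this paper, we give necessary and sufficient
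conditions for both parts.

\subsection{Our Contributions}

\begin{itemize}[leftmargin=*]
\item We show that local regularization is possible exactly when $\xi$ is centered and has a
\emph{weak} moment of order $2r-2$ (Theorems~\ref{thm:local} and~\ref{thm:lower}). A local change
therefore saves two moments in every order.
\item We show that whenever a box of side $o(n)$ gives the Gaussian \emph{order}, some such box gives
the Gaussian \emph{constant} (same theorems).
\item For every tail exponent $p>2$, we find the optimal trade-off between the number of changed
entries and the resulting norm (Theorem~\ref{thm:budget}).
\end{itemize}

\paragraph{Basic Notation}
The order $r\ge3$ is fixed throughout. We index entries by $e=(e_1,\dots,e_r)\in[n]^r$. A \emph{slice}
is obtained by fixing one index, and a \emph{fiber} by fixing all indices but one. For a vector,
$\|\cdot\|$ is the Euclidean norm, and for a tensor $\|\cdot\|_F$ is the Euclidean norm of its entries.
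The all-ones tensor is $\one$. We will use that
\[
|A_e|\le\|A\|\le\|A\|_F,\qquad \|A|_I\|\le\|A\|,\qquad \|\one\|=n^{r/2}.
\]
``With high probability'' means with probability tending to one as $n\to\infty$.

Our upper bounds also cover maximization problems in which some of the vectors must coincide. For a
map $\pi:[r]\to[r]$ and $x=(x_1,\dots,x_r)$, let
\[
x^\pi=x_{\pi(1)}\otimes\dots\otimes x_{\pi(r)},\qquad
M_\pi(A)=\max_{\|x_1\|,\dots,\|x_r\|\le1}\langle A,x^\pi\rangle .
\]
The identity map gives the injective norm, and a constant map gives the ground state energy of the
spherical $r$-spin model. Note that $|M_\pi(A)-M_\pi(A')|\le\|A-A'\|$. Let $G$ be a tensor with i.i.d.\
standard Gaussian entries, and set $\Gamma_n^\pi=\E M_\pi(G)$ and $\Gamma_n=\E\|G\|$. Then
$0\le\Gamma^\pi_n\le\Gamma_n=\Theta(\sqrt n)$; see Fact~\ref{fact:gauss}.

We say that $\xi$ has a \emph{$(p,K)$-tail} if $\bP(|\xi|>t)\le(K/t)^p$ for all $t>0$. For $p>2$,
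integrating the tail gives
\begin{equation}\label{eq:tail}
\E|\xi|\,\I(|\xi|>t)\le 2t\,(K/t)^p,\qquad
\E\xi^2\,\I(|\xi|>t)\le\tfrac p{p-2}\,t^2(K/t)^p .
\end{equation}

\paragraph{Our Results.}
Our first result is the regularization theorem.

\begin{theorem}\label{thm:local}
Let $\xi$ have mean zero, variance one, and a $(2r-2,K)$-tail.
\begin{enumerate}[label=(\roman*)]
\item Fix $\eps\in(0,1)$. With high probability, there is a box $I$ of side at most $\eps n$ such that
\[
\|T-T|_I\|\le C_r\,K\,\eps^{-1/(2r-2)}\sqrt n .
\]
\item Suppose further that $t^{2r-2}\,\bP(|\xi|>t)\to0$. Then, with high probability, there is a box
$I$ of side $o(n)$ such that $M_\pi(T-T|_I)=\Gamma_n^\pi+o(\sqrt n)$ for every $\pi$. In particular,
$\|T-T|_I\|=(1+o(1))\,\Gamma_n$.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) holds whenever $\E|\xi|^{2r-2}<\infty$. In both parts, the box depends only on
the positions of the entries above a threshold, so it is found in one pass over the tensor.

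The conditions of Theorem~\ref{thm:local} remain necessary even if we may delete entire slices. Define
\[
N_k(T)=\min_{|I_1|,\dots,|I_r|\le k}\big\|T|_{([n]\setminus I_1)\times\dots\times([n]\setminus I_r)}\big\| .
\]
Any change confined to $k$ slices in each mode, and in particular any change inside a box of side $k$,
leaves a tensor of norm at least $N_k(T)$.

\begin{theorem}\label{thm:lower}
Let $\xi$ be an arbitrary real random variable, let $\rho(t)=t^{2r-2}\,\bP(|\xi|>t)$, and let $D>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\rho$ is unbounded, or if $\rho$ is bounded and $\E\xi\ne0$, then
$\limsup_n\bP(N_{\lfloor\eps n\rfloor}(T)>D\sqrt n)=1$ for every $\eps\in(0,1)$.
\item If $\rho(t)\not\to0$, then $\limsup_n\bP(N_k(T)>D\sqrt n)=1$ for every sequence $k=o(n)$.
\item Suppose that $\bP(|\xi|>t)\ge(K/t)^p$ for all large $t$, where $p>2$. If $k\to\infty$ and
$k\le n/2$, then $N_k(T)\ge c_rK(n^r/k)^{1/p}$ with high probability.
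\end{enumerate}
\end{theorem}

Taking $p=2r-2$ in (iii) shows that the factor $\eps^{-1/(2r-2)}$ in Theorem~\ref{thm:local} is
optimal. We next allow the changed entries to lie anywhere. From now on, for $p>2$ we write
\[
c=c(p)=\min(1,p-2)/100 .
\]

\begin{theorem}\label{thm:budget}
Let $\xi$ have mean zero, variance one, and a $(p,K)$-tail with $p>2$. Let $k\to\infty$ with
$k\le n^r$, and set $b=\max\{K(8n^r/k)^{1/p},\,n^{1/2-c}\}$. With high probability, one can change at most
$k$ entries of $T$ to obtain a tensor $\widetilde T$ with
\[
|M_\pi(\widetilde T)-\Gamma_n^\pi|\le C_{r,p}\,b\qquad\text{for every }\pi .
\]
If $k\le n^{r/2}$, it suffices to zero out the entries of absolute value greater than $b$.
\end{theorem}

Thus $k$ changes give a norm of $O(\sqrt n+K(n^r/k)^{1/p})$. This is optimal for $k=o(n^r)$. Indeed,
if $\bP(|\xi|>t)=(K/t)^p$ for large $t$, then with high probability more than $k$ entries exceed
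$K(n^r/2k)^{1/p}$.

All of our upper bounds follow from one estimate. It says that, given slightly more than two moments,
a centered random tensor deviates from Gaussian behavior only through the size of its largest entries.

\begin{theorem}\label{thm:main}
Let $p>2$, $K>0$, $n\ge n_0(r,p,K)$ and $0<b\le n^{2r}$. Let $Z$ have i.i.d.\ entries that are bounded
by $b$ in absolute value, have a $(p,K)$-tail, and have variance $\sigma^2\in[1/2,1]$. Then, with
probability at least $1-1/n$,
\[
|M_\pi(Z-\E Z)-\sigma\Gamma_n^\pi|\le C_{r,p}\,(b+n^{1/2-c})\qquad\text{for every }\pi .
\]
\end{theorem}

\subsection{Related Work}

Removing a few rows and columns to reduce a norm is a standard step in the analysis of sparse random
graphs~\cite{FO05,LLV17}. For heavy-tailed matrices, the closest works are~\cite{RV18,JSS22}. Zhou and
Zhu~\cite{ZZ21} studied regularization of sparse Bernoulli tensors.

Boedihardjo~\cite{Boe24} bounded the injective norm of Gaussian tensors with a variance profile, with a
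polylogarithmic factor in front of the largest standard deviation. Lucca and Pesenti~\cite{LP26}
proved norm bounds for sparse random tensors without logarithmic factors. Our Lemma~\ref{lem:sparse}(b)
is a bound of this kind in an easier, polynomially sparse regime. We do not claim it as new, and we
include a short proof in the style of Kahn and Szemer\'edi~\cite{FKS89}.

Sawhney and Sellke~\cite{SS24} proved that the ground state energy of the spherical $r$-spin model
is universal for i.i.d.\ disorder with a finite $2r$-th moment. Theorem~\ref{thm:local}(ii) shows
that $2r-2$ moments suffice once the interactions within a box of side $o(n)$ are removed. Our
Lemma~\ref{lem:bulk} uses their idea of separating the localized coordinates of a test vector from the
delocalized ones, together with the Lindeberg method of~\cite{Cha05,CH06}. Our lower bounds count
large entries, as in~\cite{BSY88,RV18}.

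\subsection{Organization}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:reg} deduces
Theorems~\ref{thm:budget} and~\ref{thm:local}, and Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}. The standard tools that we use are collected in Appendix~\ref{app:tools}.

\section{Random Tensors with Truncated Entries}\label{sec:main}

\paragraph{Problem Setting}
Set $L=n^{1/40}$. We split a tensor into its \emph{bulk}, which consists of the entries of size at
most $L$, and dyadic layers of larger entries. The bulk will be compared with a Gaussian tensor. The lower
layers have polynomially small variance, so we can afford logarithmic losses there. We cannot afford
them in the upper layers, but these have fewer than $n^{-\Omega(1)}$ entries per fiber on average, and
this allows a sharper count. In this section, $n$ is sufficiently large.

\subsection{Controlling the Large Entries}

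\begin{lemma}\label{lem:sparse}
Let $X$ have independent entries with $|X_e|\le1$ and $\bP(X_e\ne0)\le q$. Each of the following
holds with probability at least $1-n^{-2}$.
\begin{enumerate}[label=(\alph*)]
\item $\|X-\E X\|\le C_r(\log n)^{r+1}(1+\sqrt{nq})$.
\item If $q\le n^{-1-\eta}$ for a fixed $\eta>0$, then $\|X-\E X\|\le C_{r,\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty box $A=A_1\times\dots\times A_r$, let $D(A)$ be the maximum of
$|\langle X-\E X,y_1\otimes\dots\otimes y_r\rangle|$ over vectors $y_j$ supported on $A_j$ with
$\|y_j\|_\infty\le1$. By multilinearity, the maximum is attained at sign vectors. Let $a$ and $a'$ be
the largest and second largest of the sizes $|A_j|$, and let $P=|A|/a$. Note that $a'\le P$. We bound
$D(A)$ in two ways, and then decompose arbitrary test vectors into boxes.

\emph{A bound using cancellation.} There are at most $n^{2ra}$ signed boxes of side $a$. For each,
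the relevant sum has variance at most $qaP$ and terms bounded by $2$. By Bernstein's inequality and a
union bound, with probability at least $1-n^{-3}$, every box satisfies
\begin{equation}\label{eq:cancel}
D(A)\le C_r\Big(\sqrt{qa\log n}+\sqrt{a/P}\,\log n\Big)\sqrt{|A|}.
\end{equation}

\emph{A bound using counting.} Let $N(A)$ be the number of nonzero entries of $X$ in the box obtained
from $A$ by replacing a largest $A_j$ with $[n]$. Then $D(A)\le N(A)+nqP$ and $\E N(A)\le nqP$. By
Chernoff's bound, $\bP(N(A)\ge t)\le(e\,nqP/t)^t$ for $t\ge nqP$. For given $a'$, there are at most
$rn^{2ra'}$ enlarged boxes.

For (a), take $t=8nqP+C_ra'\log n$, so that the probability is at most $2^{-t}$. For (b), take
$t=n^{-\eta/2}P+C_{r,\eta}a'$, so that it is at most $n^{-\eta t/4}$. With suitable constants, both are at most
$n^{-(2r+4)a'}$. Hence, with probability at least $1-n^{-3}$, every box satisfies
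\begin{align}
D(A)&\le C_r\Delta P,\quad\text{where }\Delta=nq+\log n,&&\text{in case (a)},\label{eq:counta}\\
D(A)&\le C_{r,\eta}\,a'+2n^{-\eta/2}P&&\text{in case (b)}.\label{eq:countb}
\end{align}

\emph{Combining the bounds.} In case (a), use~\eqref{eq:cancel} if $a\le\Delta P$
and~\eqref{eq:counta} otherwise. This gives
\begin{equation}\label{eq:discra}
D(A)\le C_r\sqrt\Delta\,\log n\,\sqrt{|A|}.
\end{equation}
In case (b), use~\eqref{eq:cancel} if $a\le n^{-\eta/2}P$. Otherwise $P\le n^{\eta/4}\sqrt{|A|}$, and we
use~\eqref{eq:countb}. This gives
\begin{equation}\label{eq:discrb}
D(A)\le C_{r,\eta}\big(a'+n^{-\eta/4}\log n\,\sqrt{|A|}\big).
\end{equation}

\emph{From boxes to vectors.} Let $\|x_1\|,\dots,\|x_r\|\le1$. Sort the coordinates of $x_j$ by
decreasing magnitude. For $0\le i\le\log_2n$, let $A_{j,i}$ consist of those with rank in
$[2^i,2^{i+1})$. Let $\alpha_{j,i}$ be the largest magnitude in $A_{j,i}$, and put
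$w_{j,i}=2^{i/2}\alpha_{j,i}$. Comparing each block with the previous one shows that
$\sum_iw_{j,i}^2\le3$. We have
\begin{equation}\label{eq:dyadic}
|\langle X-\E X,x_1\otimes\dots\otimes x_r\rangle|\le
\sum_{i_1,\dots,i_r}D(A_{1,i_1}\times\dots\times A_{r,i_r})\prod_{j=1}^r2^{-i_j/2}w_{j,i_j}.
\end{equation}
If $D(A)$ is replaced by $\sqrt{|A|}$, the right side is at most
$\prod_j\sum_iw_{j,i}\le C_r(\log n)^{r/2}$. With~\eqref{eq:discra}, this proves (a). It also shows that
the second term of~\eqref{eq:discrb} contributes $o(1)$.

It remains to bound~\eqref{eq:dyadic} with $D(A)$ replaced by $a'$. Up to a factor $r!$, we may
restrict to $i_1\ge i_2\ge\dots\ge i_r$, so that $a'\le2^{i_2}$. The sum is then at most
\[
\Big(\sum_{i_1\ge i_2}2^{-(i_1-i_2)/2}w_{1,i_1}w_{2,i_2}\Big)
\prod_{j\ge3}\Big(\sum_i2^{-i/2}w_{j,i}\Big)\le\frac3{1-2^{-1/2}}\cdot 6^{(r-2)/2},
\]
by Cauchy--Schwarz. This proves (b).
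\end{proof}

\subsection{Controlling the Bulk}

\begin{lemma}\label{lem:bulk}
Let $B$ have i.i.d.\ entries with mean zero, variance one and $|B_e|\le4L$. For each $\pi$, with
probability at least $1-n^{-2}$, we have $|M_\pi(B)-\Gamma_n^\pi|\le n^{1/2-1/50}$.
\end{lemma}

At a high level, we fix the few large coordinates of the test vectors. Entries that meet at least two
small coordinates have little influence and can be replaced by Gaussians. Entries that meet exactly one
small coordinate act as an external field. After the replacement, rotation invariance shows that only
the length of this field matters.

\begin{proof}
Constants in this proof depend only on $r$. Set $\theta=n^{-9/20}$ and $m=\lceil r/\theta^2\rceil$. Take $G$
independent of $B$.

\emph{Discretization.} Let $\cN$ be the set of tuples $x=(x_1,\dots,x_r)$ of vectors in the unit ball
with coordinates in $n^{-r}\mathbb Z$. Then $\log|\cN|=O(n\log n)$. Rounding the coordinates of a
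tuple toward zero changes $\langle A,x^\pi\rangle$ by at most $rn^{1/2-r}\|A\|_F$. This is at most $1$
for $A=B$, and at most $1$ in expectation for $A=G$.

For $J\subseteq[n]$ and a tuple $s\in\cN$ supported on $J$, let $\cN_{J,s}$ consist of those
$x\in\cN$ that agree with $s$ on $J$ and have all other coordinates bounded by $\theta$. Define
\[
V_{J,s}(A)=\max_{x\in\cN_{J,s}}\langle A,x^\pi\rangle .
\]
A vector in the unit ball has at most $\theta^{-2}$ coordinates larger than $\theta$. So each
$x\in\cN$ lies in some $\cN_{J,s}$ with $|J|=m$, and
\begin{equation}\label{eq:sandwich}
V_{\emptyset,0}(B)\le M_\pi(B)\le1+\max_{|J|=m,\ s}V_{J,s}(B).
\end{equation}
There are $\exp(O(m\log n))$ pairs $(J,s)$ in~\eqref{eq:sandwich}. Each $V_{J,s}$ is convex and
$1$-Lipschitz for $\|\cdot\|_F$. By Theorem~\ref{thm:tal}, with probability at least $1-n^{-2}$, all
these pairs satisfy
\begin{equation}\label{eq:conc}
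|V_{J,s}(B)-\E V_{J,s}(B)|=O\big(L\sqrt{m\log n}\big)=O\big(n^{19/40}\sqrt{\log n}\big).
\end{equation}

\emph{Gaussian replacement.} Fix $(J,s)$, and let $E$ be the set of entries with at least two indices
outside $J$. Let $B'$ equal $G$ on $E$ and $B$ elsewhere. If $S$ is the set of modes in which $e$ lies
outside $J$, then for $x\in\cN_{J,s}$ we have
$|x^\pi_e|\le\theta^{|S|}\prod_{j\notin S}|s_{\pi(j)}(e_j)|$. Since $n\theta^3\le 1$, it follows that
\[
\sum_{e\in E}\max_{x\in\cN_{J,s}}|x^\pi_e|^3\le2^r(n\theta^3)^2=2^rn^{-7/10}.
\]
We apply Lemma~\ref{lem:lind} conditionally on the entries outside $E$, with $\tau=4L$. This gives
\begin{equation}\label{eq:swap}
|\E V_{J,s}(B)-\E V_{J,s}(B')|=O\big((n\log n)^{2/3}(Ln^{-7/10})^{1/3}\big)=O(n^{9/20}).
\end{equation}

\emph{Upper bound on the expectation.} Let $|J|=m$. Write $x=s+f$, where each $f_a$ is supported on
$[n]\setminus J$. Grouping the entries by the number of their indices outside $J$, we get
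\[
\langle B',x^\pi\rangle=\langle B,s^\pi\rangle+\sum_{a=1}^r\langle h_a(B),f_a\rangle+H(f),
\qquad H(f)=\sum_{e\in E}G_e\,(s+f)^\pi_e .
\]
Here, for a tensor $A$ and $i\notin J$, the $i$-th coordinate of $h_a(A)$ is
\[
\sum_{j\in\pi^{-1}(a)}\ \sum_{\substack{e:\ e_j=i,\\ e_l\in J\text{ for }l\ne j}}
A_e\prod_{l\ne j}s_{\pi(l)}(e_l).
\]
For deterministic vectors $h=(h_1,\dots,h_r)$, define
\[
\Omega(h)=\E\max_f\Big(\sum_a\langle h_a,f_a\rangle+H(f)\Big),
\]
where the maximum is over \emph{all} $f$ supported on $[n]\setminus J$ with
$\|f_a\|^2\le1-\|s_a\|^2$. The fields $h(B)$ and $h(G)$ are independent of $H$, and
$\E\langle B,s^\pi\rangle=\E\langle G,s^\pi\rangle=0$. Therefore,
\begin{equation}\label{eq:omega}
\E V_{J,s}(B')\le\E\,\Omega(h(B)),\qquad
\E\,\Omega(h(G))=\E\max_f\langle G,(s+f)^\pi\rangle\le\Gamma_n^\pi .
\end{equation}

Let $O_1,\dots,O_r$ be orthogonal maps that fix the coordinates in $J$. The orthogonal map
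$O_{\pi(1)}\otimes\dots\otimes O_{\pi(r)}$ preserves the space of tensors supported on $E$. Hence the
process $H(O_1f_1,\dots,O_rf_r)$ has the same law as $H(f)$, and $\Omega(h)$ depends only on the
lengths $\|h_a\|$. As $\Omega$ is $1$-Lipschitz in each $h_a$, we obtain
\begin{equation}\label{eq:length}
|\Omega(h)-\Omega(h')|\le\sum_a\big|\|h_a\|-\|h'_a\|\big| .
\end{equation}
For both $A=B$ and $A=G$, the $n-m$ coordinates of $h_a(A)$ are independent and centered, with the same
variance $v_a=\sum_{j\in\pi^{-1}(a)}\prod_{l\ne j}\|s_{\pi(l)}\|^2\le r$. Their fourth moments are at most
$(16L^2+3)v_a^2$. If $v_a=0$, both fields vanish. Otherwise,
\[
\E\Big|\|h_a(A)\|-\sqrt{(n-m)v_a}\Big|\le
\frac{\E\big|\|h_a(A)\|^2-(n-m)v_a\big|}{\sqrt{(n-m)v_a}}=O(L).
\]
Together with~\eqref{eq:swap}, \eqref{eq:omega} and~\eqref{eq:length}, this gives
$\E V_{J,s}(B)\le\Gamma_n^\pi+O(n^{9/20})$.

\emph{Lower bound on the expectation.} For $J=\emptyset$ we have $B'=G$. Let $O_1,\dots,O_r$ be
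independent Haar orthogonal matrices, and let $G'=(O_{\pi(1)}\otimes\dots\otimes O_{\pi(r)})G$, which is
again a standard Gaussian tensor. If $x$ is a maximizer for $G$, then $(O_ax_a)_a$ is a maximizer for
$G'$ with the same value. Given $G$, all its coordinates are bounded by $\theta$, except with probability
$2rn\exp(-n\theta^2/2)\le1/n$. Since $V_{\emptyset,0}\ge0$ always, rounding gives
\[
\E V_{\emptyset,0}(G)=\E V_{\emptyset,0}(G')\ge(1-1/n)\Gamma^\pi_n-1\ge\Gamma_n^\pi-2 .
\]
By~\eqref{eq:swap}, $\E V_{\emptyset,0}(B)\ge\Gamma^\pi_n-O(n^{9/20})$.

The lemma follows from the two bounds on the expectation, together with~\eqref{eq:sandwich}
and~\eqref{eq:conc}, because $19/40<1/2-1/50$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $t_j=2^jL$. Let $Z^{(0)}$ keep the entries of $Z$ with $|Z_e|\le L$. For each $j\ge1$ with
$t_{j-1}<b$, let $Z^{(j)}$ keep those with $t_{j-1}<|Z_e|\le t_j$. There are $O(\log n)$ such layers,
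and $Z=\sum_{j\geq 0}Z^{(j)}$.

\emph{The bulk.} Let $\sigma_0$ be the standard deviation of an entry of $Z^{(0)}$. By~\eqref{eq:tail}
and the triangle inequality in $L^2$,
\[
|\sigma_0-\sigma|=O(L^{1-p/2})=O(n^{-(p-2)/80}).
\]
In particular, $\sigma_0\in[1/2,2]$, and Lemma~\ref{lem:bulk} applies to
$(Z^{(0)}-\E Z^{(0)})/\sigma_0$. Since $c<\min(1/50,(p-2)/80)$ and $\Gamma_n^\pi=O(\sqrt n)$, we get
\[
|M_\pi(Z^{(0)}-\E Z^{(0)})-\sigma\Gamma_n^\pi|\le n^{1/2-c}.
\]

\emph{The lower layers.} For $j\ge1$, the tensor $Z^{(j)}/t_j$ satisfies the hypothesis of
Lemma~\ref{lem:sparse} with $q_j=(2K/t_j)^p$. If $t_j\le n^{1/2-2c}$, then part (a) gives
\[
\|Z^{(j)}-\E Z^{(j)}\|\le C_r(\log n)^{r+1}\big(n^{1/2-2c}+(2K)^{p/2}\sqrt n\,L^{1-p/2}\big).
\]
The sum of these bounds over $j$ is at most $n^{1/2-c}$.

\emph{The upper layers.} The definition of $c$ gives $2cp\le0.06(p-2)$. So if $t_j>n^{1/2-2c}$, then
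$q_j\le n^{-1-\eta}$ with $\eta=(p-2)/4$. Part (b) gives $\|Z^{(j)}-\E Z^{(j)}\|\le C_{r,p}t_j$, and
$\sum_{j\geq 1}t_j\le4b$.

The theorem follows since $M_\pi$ is $1$-Lipschitz for the injective norm. A union bound over the
layers and the $r^r$ maps $\pi$ shows that the failure probability is $O(n^{-2}\log n)\le1/n$.
\end{proof}

\section{Regularization}\label{sec:reg}

\subsection{Proof of Theorem~\ref{thm:budget}}

Truncation shifts the mean, and a shift of $\mu$ adds a tensor of norm $|\mu|n^{r/2}$. When this is
not negligible, we cancel it by changing a sparse random set of entries.

\begin{proof}
Let $Z$ be $T$ with the entries of absolute value greater than $b$ set to zero. Let $\mu$ and
$\sigma^2\le1$ be the mean and variance of an entry of $Z$, and let $q=(K/b)^p\le k/(8n^r)$. For large $n$ we have
$L\le b\le n^{2r}$. By~\eqref{eq:tail}, $|\mu|\le2bq$ and $1-\sigma=O(L^{1-p/2})$. So
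Theorem~\ref{thm:main} gives, with high probability,
\[
|M_\pi(Z-\mu\one)-\Gamma_n^\pi|\le C_{r,p}\,b\qquad\text{for every }\pi.
\]
If $k\le n^{r/2}$, then $\|\mu\one\|\le2bqn^{r/2}\le b$, and we take $\widetilde T=Z$.

Otherwise, let $S$ be an independent tensor with i.i.d.\ Bernoulli$(q)$ entries, and take
\[
\widetilde T=Z-\frac\mu qS=(Z-\mu\one)-\frac\mu q(S-\E S).
\]
Since $b\ge n^{1/2-c}$, we have $q\le n^{-1-(p-2)/4}$ for large $n$. By Lemma~\ref{lem:sparse}(b), the
last term has norm at most $C_{r,p}b$ with high probability.

In both cases, the number of changed entries is a sum of independent indicators with mean at most
$2qn^r\le k/4$. It exceeds $k$ with probability at most $(e/4)^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{proof}
Let $p=2r-2\ge4$.

\paragraph{Part (i): Boxes of proportional side}
We have $1=\E\xi^2\le K^2p/(p-2)\le2K^2$, so $K\ge1/\sqrt2$. Apply Theorem~\ref{thm:budget} with
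$k=\lfloor\eps n\rfloor\le n^{r/2}$. For large $n$, its threshold satisfies
$b\le2K\eps^{-1/p}\sqrt n$. With high probability, at most $k$ entries exceed $b$ in absolute value, and the
truncated tensor $Z$ has norm at most $\Gamma_n+C_rb$. Let $I$ be the smallest box containing these
entries. Its side is at most $k$. Since $T=Z$ outside $I$,
\[
\|T-T|_I\|=\|Z-Z|_I\|\le2\|Z\|\le C_rK\eps^{-1/p}\sqrt n .
\]

\paragraph{Part (ii): Boxes of side $o(n)$}
We must now avoid the factor $2$, so we show that the contents of the box are negligible. Define
\[
\rho_n=\max\Big\{\frac1{\log n},\ \sup_{t\ge n^{1/4}}t^p\,\bP(|\xi|>t)\Big\},\qquad
b=\rho_n^{1/(2p)}\sqrt n,\qquad k=\lceil n\rho_n^{1/4}\rceil .
\]
Then $\rho_n\to0$. Also $n^{1/4}\le b=o(\sqrt n)$ and $\sqrt n\le k=o(n)$. Call an entry \emph{large} if
it exceeds $b$ in absolute value. The expected number of large entries is at most
$n^r\rho_n/b^p=n\sqrt{\rho_n}$. By Markov's inequality, there are at most $k$ of them with high
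probability. Choose a box $I$ with $|I_1|=\dots=|I_r|=k$ as a function of their positions, so that it
contains them all on this event.

Let $\xi'$ be $\xi$ conditioned on $|\xi|\le b$. Obtain $T'$ from $T$ by replacing each large entry
with an independent copy of $\xi'$. Given the positions of the large entries, the entries of $T'$ are
i.i.d.\ copies of $\xi'$. Hence $T'$ is independent of $I$. When $I$ contains all the large entries,
\begin{equation}\label{eq:resample}
T-T|_I=T'-T'|_I .
\end{equation}

The variable $\xi'$ has a $(p,K)$-tail, and its variance is at most $1$ and tends to $1$.
By~\eqref{eq:tail}, its mean $\mu'$ satisfies
\[
n^{r/2}|\mu'|\le4n^{r/2}b\,(K/b)^p\le4K^pb\,n^{1-r/2}\sqrt{\log n}=o(\sqrt n),
\]
where we used $r\ge3$. Theorem~\ref{thm:main} therefore gives $M_\pi(T')=\Gamma_n^\pi+o(\sqrt n)$ with
high probability.

Given $I$, the tensor $T'|_I$ is a $k\times\dots\times k$ array of i.i.d.\ copies of $\xi'$, and
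$b\le k$. Applying Theorem~\ref{thm:main} in dimension $k$, we get with high probability
\[
\|T'|_I\|\le\Gamma_k+C_r(b+\sqrt k)+k^{r/2}|\mu'|=o(\sqrt n).
\]
In view of~\eqref{eq:resample}, this completes the proof.
\end{proof}

\section{Necessity of the Conditions}\label{sec:lower}

We first show that the large entries cannot be covered by $k$ slices per mode once their number is a
large multiple of $k$. Grouping the indices into $O(k)$ blocks avoids a logarithmic loss in the union bound.

\begin{lemma}\label{lem:cover}
Let $\eps\in(0,1)$, $1\le k\le\eps n$ and $\kappa=\min(1/4,1-\eps)$. For every $b>0$,
\[
\bP(N_k(T)\le b)\le\exp\big(2rk-(\kappa n)^r\,\bP(|\xi|>b)\big).
\]
\end{lemma}

\begin{proof}
Let $m=\min(2k,n)$, and fix $m$ disjoint blocks of size $\lfloor n/m\rfloor$ in $[n]$. Deleting $k$
indices leaves at least $m-k$ blocks intact. These contain at least $n/4$ indices if $m=2k$, and at least
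$(1-\eps)n$ indices if $m=n$.

Thus, if $N_k(T)\le b$, some product of unions of blocks has at least $(\kappa n)^r$ entries, all of
which are at most $b$ in absolute value. There are at most $2^{rm}\le e^{2rk}$ such products. Each has
this property with probability at most $\exp(-(\kappa n)^r\,\bP(|\xi|>b))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (iii), apply Lemma~\ref{lem:cover} with $\eps=1/2$ and $b=K((n/4)^r/(3rk))^{1/p}$, which tends to
infinity. The failure probability is at most $e^{-rk}$.

Next, let $t$ be large and put $n=\lfloor(t/D)^2\rfloor$, so that $D^2n\le t^2\le2D^2n$. Then
$\bP(|\xi|>D\sqrt n)\ge\rho(t)(2D^2n)^{1-r}$, and Lemma~\ref{lem:cover} gives
\[
\bP(N_k(T)\le D\sqrt n)\le\exp\big(2rk-\kappa^r(2D^2)^{1-r}\rho(t)\,n\big).
\]
If $\rho$ is unbounded, let $t\to\infty$ along a sequence with $\rho(t)\to\infty$, and take
$k=\lfloor\eps n\rfloor$. If $\rho(t)\not\to0$, let $t\to\infty$ along a sequence on which $\rho$ stays
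away from zero, and take $k=o(n)$; we may assume $k\geq1$ since $N_k$ is nonincreasing in $k$. In both
cases the bound tends to zero. This proves (ii) and the first case of (i).

Finally, suppose that $\rho$ is bounded and $\mu=\E\xi\ne0$. If $\xi$ is constant, the claim is
immediate. Otherwise, $\xi-\mu$ has finite positive variance and a $(2r-2,K')$-tail for some $K'$.
After rescaling, we apply Theorem~\ref{thm:budget} with $\ell=\lceil\log n\rceil$ changes. Since
$2r-2\ge4$, with high probability $T-\mu\one$ agrees outside $\ell$ entries with a tensor of norm
$O(n^{r/4})$.

Now delete any $\eps n$ indices in each mode, and also delete the first indices of these $\ell$
entries. The additional deletions cannot increase the norm, and the remaining box $J$ satisfies
\[
\|T|_J\|\ge|\mu|\,\|\one|_J\|-O(n^{r/4})\ge|\mu|\big((1-\eps)n-\ell\big)^{r/2}-O(n^{r/4}).
\]
This exceeds $D\sqrt n$ for large $n$.
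\end{proof}

\section{Conclusions and Open Problems}

We characterized the i.i.d.\ tensors of order $r\ge3$ whose injective norm can be regularized by a
local change, and those for which such a change recovers the Gaussian constant. In both cases the
threshold is a tail exponent of $2r-2$, and it suffices to cover the largest entries.

Two questions remain. First, Theorem~\ref{thm:budget} requires $p>2$. Under a finite variance
assumption alone, a fiber can have large norm without containing a large entry, so thresholding is no
longer enough. Second, when $t^{2r-2}\,\bP(|\xi|>t)$ tends to a positive limit, we determine the best
norm for boxes of side $\eps n$ only up to a constant factor. It would be interesting to find its exact
asymptotics.

\appendix
\section*{Appendix}

\section{Tools from Concentration and Gaussian Comparison}\label{app:tools}

Besides the inequalities of Bernstein and Chernoff (see, e.g.,~\cite{BLM13}), we use the following three
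standard results.

\begin{theorem}[Convex concentration~\cite{Tal96}]\label{thm:tal}
Let $Y$ have independent coordinates in $[-R,R]$, and let $F$ be convex and $1$-Lipschitz for the
Euclidean norm. Then $\bP(|F(Y)-\E F(Y)|\ge t)\le C\exp(-t^2/(CR^2))$ for all $t>0$, where $C$ is an
absolute constant.
\end{theorem}

\begin{lemma}[Lindeberg replacement, cf.~\cite{Cha05,CH06}]\label{lem:lind}
Let $\mathcal X$ be a nonempty finite set, and for $x\in\mathcal X$ let $u_x\in\R$ and $v_x\in\R^E$. Let $Y$ and
$Y'$ be random vectors in $\R^E$ whose coordinates are independent with mean zero, variance one, and third
absolute moment at most $\tau$. Then, for an absolute constant $C$,
\[
\Big|\E\max_x(u_x+\langle Y,v_x\rangle)-\E\max_x(u_x+\langle Y',v_x\rangle)\Big|
\le C(\log|\mathcal X|)^{2/3}\Big(\tau\sum_{e\in E}\max_x|v_x(e)|^3\Big)^{1/3}.
\]
\end{lemma}

\begin{proof}
For $\lambda>0$, let $F(y)=\lambda^{-1}\log\sum_x\exp(\lambda(u_x+\langle y,v_x\rangle))$. It exceeds
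the maximum by at most $\lambda^{-1}\log|\mathcal X|$. The derivative $\partial_e^3F$ is $\lambda^2$
times a third central moment of $v_x(e)$, so $|\partial_e^3F|\le8\lambda^2\max_x|v_x(e)|^3$. Replace the
coordinates of $Y$ by those of $Y'$ one at a time. By Taylor's theorem,
\[
|\E F(Y)-\E F(Y')|\le3\lambda^2\tau\sum_e\max_x|v_x(e)|^3 .
\]
Optimizing over $\lambda$ gives the claim.
\end{proof}

\begin{fact}\label{fact:gauss}
We have $c_r\sqrt n\le\Gamma_n\le C_r\sqrt n$ for some positive constants $c_r$ and $C_r$.
\end{fact}

\begin{proof}
The injective norm is at least the Euclidean norm of a fiber, which gives the lower bound. For the
upper bound, take a $1/(2r)$-net of the unit ball of size at most $(1+4r)^n$. By multilinearity,
$\|G\|$ is at most twice the maximum over $r$-tuples from the net. This is a maximum of at most
$(1+4r)^{rn}$ centered Gaussians of variance at most one.
\end{proof}

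\end{document}
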